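\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{times}
\usepackage{a4wide}
\usepackage{titlesec}
\titleformat{\section}{\large\bfseries}{\thesection}{1em}{}

\def \dist {{\rm dist}}
\def \RR {\mathbb R}
\def \NN {\mathbb N}
\def \ZZ {\mathbb Z}
\def \TT {\mathbb T}
\def \eps {\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{A short proof of the spectrum theorem \\ on the infinite-dimensional torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faifman and Klartag showed that a measurable function on $\TT^{\infty}$ which is Lipschitz in the
$\ell_p$-metric, $1 < p \leq \infty$, is nearly constant almost everywhere on some parallel,
infinite-dimensional subtorus. We derive their theorem from a union bound. The same argument covers
$p = 1$ and gives an estimate at every point of the subtorus, which answers two questions from their paper.
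\end{abstract}

\section{Background and Results}

A Lipschitz function of very many variables tends to be nearly constant on some large substructure
of its domain, and the constants that arise in this way form its {\it spectrum}.
The model result, due to Milman \cite{milman}, concerns central sections of a high-dimensional sphere.
For unit spheres of infinite-dimensional Banach spaces the outcome depends on the space: the spectrum is
never empty in $c_0$, by Gowers \cite{gowers}, while it can be empty in $\ell_2$, by Odell and Schlumprecht \cite{OS}.

\medskip On a torus, the natural substructures are the subtori parallel to the axes.
Faifman, Klartag and Milman \cite{FKM} treated the finite-dimensional case, and Faifman and Klartag \cite{FK}
treated the infinite-dimensional one. The purpose of this note is to give a short and elementary proof
of the main theorem of \cite{FK}.

\medskip We first fix the notation. Let $\TT = \RR / \ZZ$, with its usual distance $\dist$.
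The group $\TT^{\infty} = \TT^{\NN}$ carries the product topology, to which the words ``closed'' and ``compact''
will always refer. It also carries the completed product $\sigma$ of the uniform probability measures on the circles.
This measure is translation invariant, and ``measurable'' means $\sigma$-measurable. For $x, y \in \TT^{\infty}$ and
$1 \leq p \leq \infty$ put
$$ \dist_p(x,y) = \left\| \big( \dist(x_i, y_i) \big)_{i \geq 1} \right\|_{\ell_p} \in [0, \infty]. $$
Given $I \subseteq \NN$, we write $\TT^I$ for the subgroup of points whose coordinates outside $I$ vanish.
A {\it parallel infinite-dimensional subtorus} is a coset $M = b + \TT^I$ with $I$ infinite.
Measurability on $M$ and the space $L^{\infty}(M)$ refer to the completed uniform measure on $M$.

\begin{theorem}[Faifman and Klartag {\cite[Theorems 1 and 2]{FK}}]
Let $1 < p \leq \infty$, and let $f: \TT^{\infty} \to \RR$ be measurable and $\dist_p$-Lipschitz.
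Then there is $a \in \RR$ such that for every $\eps > 0$, some parallel infinite-dimensional subtorus $M$ satisfies
$\| f - a \|_{L^{\infty}(M)} < \eps$.
\label{thm_FK}
\end{theorem}

The proof in \cite{FK} establishes a weighted Morrey-type inequality on $\TT^n$, and extends it to $\TT^{\infty}$
with the help of Kolmogorov's zero-one law. It then uses Rademacher's theorem to select random coordinates
with small partial derivatives, and obtains $a$ as a limit along nested subtori. We know of no other proof.
Two questions are raised in \cite{FK}: whether $p = 1$ may be allowed, and whether for $p = \infty$ the
essential supremum may be improved to a supremum.

\medskip Our argument answers both affirmatively, and it identifies admissible values of $a$ in advance.
Recall that $a \in \RR$ lies in the {\it essential range} of a measurable function $f$ if
$\sigma( \{ |f - a| < \eps \} ) > 0$ for all $\eps > 0$. Such a number always exists, since otherwise the
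intervals with rational endpoints whose preimages are null would cover $\RR$.

\begin{theorem}
Let $f: \TT^{\infty} \to \RR$ be measurable and uniformly continuous with respect to $\dist_1$, and let $a$ be any
number in its essential range. Then for every $\eps > 0$ there is a parallel infinite-dimensional subtorus $M$ such that
$f|_M$ is measurable and
$$ \sup_{x \in M} |f(x) - a| < \eps. $$
\label{thm_main}
\end{theorem}

Since $\dist_p \leq \dist_1$, a $\dist_p$-Lipschitz function is also $\dist_1$-Lipschitz. Hence Theorem \ref{thm_main}
implies Theorem \ref{thm_FK}, for all $1 \leq p \leq \infty$ and with a supremum in the conclusion.

\medskip The idea is to work with the single set $\{ |f - a| < \eps \}$. Like any set of positive measure,
it contains an infinite-dimensional grid, whose mesh in the successive directions may be prescribed at will.
When the meshes have a small sum, the grid is a fine $\dist_1$-net of the subtorus that it spans.
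Only this last step uses the continuity of $f$.

\medskip The existence of such grids, Lemma \ref{lem_grid} below, is a toric version of a known fact:
a closed set of positive measure in $\{0,1\}^{\NN}$ contains a subcube with infinitely many free coordinates.
In set theory these subcubes are called Silver cubes or doughnuts, see \cite{BHL}, and partition theorems of this type
go back at least to Moran and Strauss \cite{MS}. The closest argument known to us is that of Michalski, Ra{\l}owski and
\.Zeberski \cite[Proposition 14]{MRZ}, who prove the fact just quoted by intersecting translates of the set near density points.
The underlying principle, that a small translation hardly changes a measurable set, is the one behind Steinhaus's theorem \cite{steinhaus}.
The use of geometrically decreasing scales in successive coordinates, and of a generic coset to ensure measurability,
already appears in \cite{FK}. What we add is the observation that the grid statement suffices for the spectrum theorem.
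None of the results cited above is used in the proofs.

\section{Proofs}

We rely on two textbook properties of $\sigma$. The first is inner regularity: a set of positive measure
has a compact subset of positive measure. The second is part of Fubini's theorem: if $f$ is measurable and $I \subseteq \NN$ is fixed,
then the restriction of $f$ to $b + \TT^I$ is measurable for almost every $b \in \TT^{\infty}$.

\begin{lemma}
Let $K \subseteq \TT^{\infty}$ be compact with $\sigma(K) > 0$, and let $F_1, F_2, \ldots$ be finite subsets of $\TT$,
each containing $0$. Then there exist an infinite set $I = \{ i_1 < i_2 < \ldots \} \subseteq \NN$ and a set
$B \subseteq \TT^{\infty}$ of positive measure such that $B + G \subseteq K$, where
$$ G = \left \{ v \in \TT^I \, ; \, v_{i_n} \in F_n \ \text{for all} \ n \right \}. $$
\label{lem_grid}
\end{lemma}

\begin{proof}
Let $K_i$ be the set of points that agree with some point of $K$ in the first $i-1$ coordinates.
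The sets $K_i$ are compact and decreasing, and their intersection is $K$ because $K$ is closed.
Thus $\sigma(K_i \setminus K) \to 0$, and we may choose $i_1 < i_2 < \ldots$ so that
\begin{equation}
\sum_{n=1}^{\infty} \#(F_1) \cdots \#(F_n) \cdot \sigma(K_{i_n} \setminus K) < \sigma(K).
\label{eq_sum}
\end{equation}
For $v \in G$, let $v^{(n)}$ be obtained from $v$ by setting all coordinates after the $i_n$-th to zero, and let $v^{(0)} = 0$.
Define $B$ as the set of all $b \in K$ such that
\begin{equation}
b + v^{(n)} \notin K_{i_n} \setminus K \qquad \qquad \text{for all} \ n \geq 1 \ \text{and} \ v \in G.
\label{eq_good}
\end{equation}
For each $n$ there are only $\#(F_1) \cdots \#(F_n)$ possible points $v^{(n)}$, and each of them excludes a translate
of $K_{i_n} \setminus K$. By (\ref{eq_sum}) and the union bound, $\sigma(B) > 0$.

\medskip Now let $b \in B$ and $v \in G$. We have $b + v^{(0)} = b \in K$. Suppose that $b + v^{(n-1)} \in K$.
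The point $b + v^{(n)}$ differs from it at most in the coordinate $i_n$, so it lies in $K_{i_n}$, and then in $K$ by (\ref{eq_good}).
By induction $b + v^{(n)} \in K$ for all $n$. Since $K$ is closed, it also contains the limit $b + v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix $\delta > 0$ such that $|f(x) - f(y)| \leq \eps / 3$ whenever $\dist_1(x,y) \leq \delta$.
The set $\{ |f - a| < \eps / 3 \}$ has positive measure, so it contains a compact set $K$ of positive measure.
For each $n$, take a finite set $F_n \subseteq \TT$ that contains $0$ and comes within distance $\delta / 2^n$ of every point of $\TT$.
Let $I$, $G$ and $B$ be given by Lemma \ref{lem_grid}. As $\sigma(B) > 0$, Fubini's theorem allows us to pick $b \in B$
such that $f$ is measurable on $M = b + \TT^I$.

\medskip Given $x \in M$, round the coordinate $i_n$ of $x - b$ to a nearest element of $F_n$, for every $n$.
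This yields $v \in G$ with $\dist_1(x, b + v) \leq \sum_{n \geq 1} \delta / 2^n = \delta$.
Since $b + v \in K$,
$$ |f(x) - a| \leq |f(x) - f(b+v)| + |f(b+v) - a| \leq \frac{2 \eps}{3}. $$
This holds for every $x \in M$, which proves the theorem.
\end{proof}

\end{document}
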